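\documentclass[10pt]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}
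\newcommand{\ii}{{\rm i}}
\newcommand{\be}{\boldsymbol{e}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\sc Critical-contrast elasticity: classification of effective media, synthesis, and an area law for dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all long-wave limits of $\eps$-periodic three-dimensional elastic composites of contrast $O(\eps^{-2})$, with no assumption on the microstructure. They are exactly the first-gradient continua with internal variables that obey a speed limit, a volume law for the number of resonances, and an area law for the number of resonances that can travel. Each of them is attained by one smooth inclusion per cell, whose shape depends on $\eps$.

\vskip 0.4cm
\noindent{\bf Keywords:} Elasticity $\cdot$ Critical contrast $\cdot$ Inverse homogenisation $\cdot$ Generalised continua $\cdot$ Time dispersion

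\vskip 0.4cm
\noindent{\bf Mathematics Subject Classification (2020):} Primary 35B27; Secondary 74Q10, 74Q15, 49J45, 47A10
\end{abstract}

\tableofcontents

\section{Introduction}

When the moduli of an $\eps$-periodic elastic composite differ by a factor of order $\eps^{-2}$, its soft parts resonate at the frequencies at which its stiff parts carry long waves. The effective medium is then dispersive in time. The mathematical study of this critical scaling goes back to \cite{ADH,Zhikov}. Cherednichenko, Kiselev, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{CKVZ}, continuing \cite{CEK}, proved order-sharp norm-resolvent estimates for a fixed soft inclusion in a stiff elastic matrix. They name a rigorous theory of metamaterials as the aim of this line of research, and take as their model the general theory available at moderate contrast \cite{BS}. Their effective medium has a constant stiffness and a frequency-dependent mass, and they show that its group velocities are positive. This leaves open the basic question: \emph{which effective media does critical contrast allow?}

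The most general direct results known to us \cite{Smy,KS,CKS} concern energies $a+\eps^2b$ in which $a$ and $b$ do not depend on $\eps$. Inverse results are available when the contrast is unrestricted. In statics, Milton and Cherkaev \cite{MC} showed how to realise every positive definite elasticity tensor, and Camar-Eddine and Seppecher \cite{CES} proved that every non-negative, lower semicontinuous, objective quadratic functional is a limit of elastic energies. Mixtures of a given solid with void are treated in the recent preprint \cite{Bogdan}, and particular generalised continua are derived from frame lattices in \cite{AS}. In dynamics, the responses of finite networks of springs and masses were characterised in \cite{MS,GMO}; the latter work presents this as a first step towards the continuum problem. None of these results says what can be achieved with a contrast of given order in $\eps$.

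We answer the question in full, for long waves. First, every family of periodic tensors with $\nu\eps^2\le\A_\eps\le\nu^{-1}$ has a two-scale limit along a subsequence, and the Bloch resolvents converge in norm. The limit inherits the obvious bounds and invariances. It also satisfies one further condition: the stresses it can sustain are orthogonal, \emph{at almost every point of the cell}, to the strains of all its resonances. Second, these conditions are sufficient, already for two materials and one smooth inclusion per cell. This is the main part of the paper. Third, we remove the cell from the description. Pointwise orthogonality then turns into an area law: there may be $O(\omega^3)$ resonances below frequency $\omega$, but only $O(\omega^2)$ of them can travel at a speed of order one. In particular, positivity of the energy and finite speed of propagation do not make a medium attainable, even when combined with Weyl's bound.

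Several ingredients are borrowed. The orthogonality condition is of the div--curl type of Murat and Tartar \cite{Tartar}. Mechanisms that evaluate linear functions, and the use of the third dimension to keep connections apart, come from \cite{CES,MS,Milton}. Passing from approximate to exact realisation by a topological argument is familiar from \cite{CdV}. The difficulty specific to critical contrast is that connections have a price. A thin link is too compliant, whereas a thick link, or one whose motion has been amplified, strains the surrounding soft material too much. We use pointwise orthogonality to build local gears which make displacements and forces small \emph{at the same time}. After that, thin links suffice.

Our theorems give no rate of convergence and concern quasimomenta of order $\eps$. They therefore do not replace the estimates of \cite{CKVZ} for the geometry considered there.

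\section{Setup and main results}

\subsection{Notation}

The cell $Y=[0,1)^3$ is identified with the torus, and $\be_1,\be_2,\be_3$ is the standard basis. We denote by $\Sy$ the real symmetric $3\times3$ matrices, by $a\odot b$ the symmetric part of $a\otimes b$, and by $e(u)$ the symmetric part of $\nabla u$. Put $L^2=L^2(Y;\R^3)$ and $\LL=L^2(Y;\Sy)$, with norms $\|\cdot\|$ and inner products $\langle\cdot,\cdot\rangle$. On the periodic Sobolev space $H^1_\#\subset L^2$ one has Korn's inequality $\|\nabla u\|^2\le2\|e(u)\|^2$. The singular values of a compact operator $T$ are $s_1(T)\ge s_2(T)\ge\dots$

A \emph{quadratic form} is always non-negative, and equals $+\infty$ outside its domain. Its square root satisfies the triangle inequality. It is extended to complex arguments by $Q(x+\ii y)=Q(x)+Q(y)$. All $\Gamma$-limits refer to the norm topology; see \cite{DM} for the standard facts about them.

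\subsection{Operator of linear elasticity and its cell energy}

\begin{assumption}\label{ass}
For $0<\eps\le1$, the tensor $\A_\eps$ is a measurable $Y$-periodic field of symmetric maps $\Sy\to\Sy$. There is $\nu>0$, independent of $\eps$, such that
$\nu\eps^2|\xi|^2\le\A_\eps(y)\xi:\xi\le\nu^{-1}|\xi|^2$ for all $\xi\in\Sy$ and almost all $y$.
\end{assumption}

Let $\mathcal A_\eps=-\Div\bigl(\A_\eps(x/\eps)e(\cdot)\bigr)$ be the self-adjoint operator in $L^2(\R^3;\C^3)$ defined by its form. Introduce the \emph{cell energy}
\begin{equation}\label{cell}
Q_\eps(u,g)=\int_Y\A_\eps\bigl(\eps^{-1}e(u)+g\bigr):\bigl(\eps^{-1}e(u)+g\bigr),\qquad u\in H^1_\#,\ g\in\LL,
\end{equation}
a lower semicontinuous quadratic form on $L^2\times\LL$. If $u(x,x/\eps)$ is a two-scale displacement, then $g$ stands for its strain in the slow variable. The scaled Gelfand transform $\mathcal G_\eps$ of \cite[Section 2.4]{CKVZ} decomposes $\mathcal A_\eps$ into a direct integral over quasimomenta $\chi\in Y'=[-\pi,\pi)^3$. The fibre at $\chi=\eps k$ is the operator $\mathcal A_{\eps,k}$ in $L^2(Y;\C^3)$ with the form $Q_\eps(u,\ii u\odot k)$.

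\begin{definition}\label{def:adm}
The class $\QQ(\nu)$ consists of the lower semicontinuous quadratic forms $Q$ on $L^2\times\LL$ with the following properties, where $V_Q=\{u:Q(u,0)<\infty\}$.
\begin{itemize}
\item[(Q1)] $Q(c,e(\varphi))=0$ for all $c\in\R^3$ and $\varphi\in H^1_\#$.
\item[(Q2)] $V_Q\subset H^1_\#$, and $Q(u,g)\ge\nu\|e(u)\|^2$, $Q(0,g)\le\nu^{-1}\|g\|^2$ for all $u\in V_Q$, $g\in\LL$.
\item[(Q3)] $Q(0,\psi\,e(u))=0$ for all $u\in V_Q$ and all smooth periodic scalar functions $\psi$.
\end{itemize}
\end{definition}

Both these forms and the forms $Q_\eps$ satisfy
\begin{equation}\label{lip}
Q(u,g)^{1/2}\le Q(u,g')^{1/2}+\nu^{-1/2}\|g-g'\|.
\end{equation}
Hence the domain of $Q$ is $V_Q\times\LL$, and $g$ may be kept fixed when $\Gamma$-limits are computed. The \emph{stress space} $\Sigma_Q$ is the orthogonal complement in $\LL$ of $\{g:Q(0,g)=0\}$. The value $Q(u,g)$ depends on $g$ only through its projection onto $\Sigma_Q$. By (Q1) and (Q3),
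\begin{equation}\label{orth}
\Div\sigma=0,\qquad \sigma(y):e(u)(y)=0\ \text{ for a.e. }y,\qquad\text{whenever }\sigma\in\Sigma_Q,\ u\in V_Q.
\end{equation}
For $k\in\R^3$, the closed form $Q(u,\ii u\odot k)$ defines a self-adjoint operator $\mathcal A^Q_k$ with compact resolvent in the closure of $V_Q+\ii V_Q$. We write $\mathcal R_k(z)$ for its resolvent, extended by zero to $L^2(Y;\C^3)$.

\subsection{Main results}

The first theorem is proved in Section \ref{sec:comp}. Its converse, Theorem \ref{thm:syn}, occupies Sections \ref{sec:mech}--\ref{sec:exact}. Theorem \ref{thm:cont} is deduced from these two in Section \ref{sec:cont}.

\begin{theorem}\label{thm:comp}
Let Assumption \ref{ass} hold.
\begin{itemize}
\item[(a)] Every sequence $\eps\to0$ has a subsequence along which $Q_\eps$ $\Gamma$-converges to some $Q\in\QQ(\nu)$.
\item[(b)] Along any such subsequence, and for $z\notin[0,\infty)$, one has $\|(\mathcal A_{\eps,k}-z)^{-1}-\mathcal R_k(z)\|\to0$ in the operator norm, locally uniformly in $k$. Moreover, for every $s>0$,
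\[
\Bigl\|(\mathcal A_\eps-z)^{-1}-\mathcal G_\eps^{-1}\Bigl(\int_{Y'}^\oplus\mathcal R_{\chi/\eps}(z)\,d\chi\Bigr)\mathcal G_\eps\Bigr\|_{H^s(\R^3)\to L^2(\R^3)}\to0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:syn}
Let $\A_{\rm stiff}$, $\A_{\rm soft}$ be any constant positive definite elasticity tensors. There is $\Lambda\ge1$, depending only on them, with the following property. Let $Q\in\QQ(\nu_0)$ and $0<\nu\le\nu_0/\Lambda$. Then there are connected open sets $Y^\eps_{\rm soft}$, with $C^\infty$ boundary, connected complement and closure in $(0,1)^3$, such that the cell energies of
\begin{equation}\label{two}
\A_\eps=\nu\eps^2\A_{\rm soft}\ \text{ in }Y^\eps_{\rm soft},\qquad\A_\eps=\nu^{-1}\A_{\rm stiff}\ \text{ in }Y\setminus Y^\eps_{\rm soft}
\end{equation}
$\Gamma$-converge to $Q$ as $\eps\to0$.
\end{theorem}

Thus the set of all critical-contrast limits is exactly $\bigcup_{\nu>0}\QQ(\nu)$. The composites \eqref{two} satisfy the hypotheses of \cite{CKVZ}, except that the shape of the inclusion varies with $\eps$. We next describe the limits without reference to the cell, in the language of continua with microstructure \cite{Mindlin}.

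\begin{definition}
A \emph{generalised continuum} is a separable real Hilbert space $\HH$ with a lower semicontinuous quadratic form $W(E,q,\xi)$ on $\Sy\times\HH\times\HH^3$, such that $W(0,q,0)<\infty$ for a dense set of $q$. It describes a displacement $\bar u(x)\in\R^3$ and an internal variable $q(x)\in\HH$, with potential energy $\frac12\int W(e(\bar u),q,\nabla q)$ and kinetic energy $\frac12\int(|\dot{\bar u}|^2+\|\dot q\|^2)$. We put
\[
b(q)=\inf_{E,\xi}W(E,q,\xi),\qquad t(q)=W\bigl(0,0,(q,0,0)\bigr)+W\bigl(0,0,(0,q,0)\bigr)+W\bigl(0,0,(0,0,q)\bigr).
\]
\end{definition}

Each $Q\in\QQ(\nu)$ defines a generalised continuum, by splitting $u=\bar u+q$ into its mean and the remainder. Namely, $\HH$ is the closure in $L^2$ of the elements of $V_Q$ with zero mean, and
\begin{equation}\label{WQ}
W(E,q,\xi)=Q\Bigl(q,\ E+\sum_{j=1}^3\xi_j\odot\be_j\Bigr).
\end{equation}
A generalised continuum is \emph{attainable} if, up to an isometry of $\HH$, it is given by \eqref{WQ} for a limit $Q$ from Theorem \ref{thm:comp}. By Theorem \ref{thm:syn}, it is then attained by composites of the form \eqref{two}.

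\begin{theorem}\label{thm:cont}
A generalised continuum is attainable if and only if there is a constant $C$ such that the following hold for all $\lambda>0$.
\begin{itemize}
\item[\rm(W1)] {\rm Speed limit:} $W(E,0,\xi)\le C(|E|^2+\|\xi\|^2)$ for all $E$, $\xi$.
\item[\rm(W2)] {\rm Volume law:} every subspace of $\HH$ on which $b(q)\le\lambda\|q\|^2$ has dimension at most $C\lambda^{3/2}$.
\item[\rm(W3)] {\rm Area law:} every subspace of $\HH$ on which $b(q)\le\lambda\,t(q)$ has dimension at most $C\lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:fin}
(a) If $\dim\HH<\infty$ and $W$ is finite, then $W$ is attainable if and only if $W(E,q,\xi)\ge c\|q\|^2$ for some $c>0$.

(b) The continuum $\HH=\ell^2$, $W=|E|^2+\sum_{n\ge1}\bigl(n^\alpha q_n^2+n^{-\beta}|\nabla q_n|^2\bigr)$ is attainable if and only if $\beta\ge0$, $\alpha\ge2/3$ and $\alpha+\beta\ge1$.
\end{corollary}

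\begin{proof}
In finite dimension (W1) is automatic, (W2) says that $b$ is positive definite, and (W3) follows. In (b) one has $b(q)=\sum n^\alpha q_n^2$ and $t(q)=3\sum n^{-\beta}q_n^2$, so the three inequalities are (W1), (W2), (W3) in turn.
\end{proof}

\section{Arbitrary microstructure: compactness and resolvent convergence}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
(a) On a separable metric space every sequence of functionals has a $\Gamma$-convergent subsequence, and a $\Gamma$-limit of quadratic forms is a lower semicontinuous quadratic form \cite[Theorems 8.5, 11.10]{DM}. Call the limit $Q$. Property (Q1) follows from $Q_\eps(c-\eps\varphi,e(\varphi))=0$. Property (Q2) follows from $Q_\eps(0,g)\le\nu^{-1}\|g\|^2$ and
\begin{equation}\label{coer}
Q_\eps(u,g)^{1/2}\ge\nu^{1/2}\bigl(\|e(u)\|-\eps\|g\|\bigr).
\end{equation}
To prove (Q3), take $u\in V_Q$ and $u_\eps\to u$ with $Q_\eps(u_\eps,0)$ bounded. Since $e(\psi u_\eps)-u_\eps\odot\nabla\psi=\psi\,e(u_\eps)$,
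\[
Q_\eps\bigl(\eps\psi u_\eps,\,-u_\eps\odot\nabla\psi\bigr)\le\eps^2\|\psi\|_\infty^2\,Q_\eps(u_\eps,0)\to0 .
\]
Hence $Q(0,u\odot\nabla\psi)=0$. Together with $Q(0,e(\psi u))=0$ this gives (Q3).

(b) Let $k_\eps\to k$. By \eqref{lip}, the forms $a_\eps(u)=Q_\eps(u,\ii u\odot k_\eps)$ $\Gamma$-converge to $Q(u,\ii u\odot k)$. By \eqref{coer}, sequences on which $a_\eps(u)+\|u\|^2$ is bounded are precompact in $L^2$. Therefore, if $f_\eps\rightharpoonup f$ weakly, the minimisers $(\mathcal A_{\eps,k_\eps}+1)^{-1}f_\eps$ of $a_\eps(u)+\|u\|^2-2\Re\langle f_\eps,u\rangle$ converge strongly to $\mathcal R_k(-1)f$. As $\mathcal R_k(-1)$ is compact, $(\mathcal A_{\eps,k_\eps}+1)^{-1}\to\mathcal R_k(-1)$ in norm. The same argument shows that $\mathcal R_k(-1)$ is norm continuous in $k$, so the convergence is locally uniform. For general $z$, apply the function $x\mapsto x/(1-(1+z)x)$, which is continuous on $[0,1]$ and vanishes at $0$.

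Finally, split $f\in H^s(\R^3)$ into a part with Fourier transform supported in $\{|k|\le R\}$ and a remainder of $L^2$ norm at most $R^{-s}\|f\|_{H^s}$. For $\eps R<\pi$ the Gelfand transform of the first part is supported in $\{|\chi|\le\eps R\}$. Let $\eps\to0$ and then $R\to\infty$.
\end{proof}

\section{Mechanical approach: linear constraints from two materials}\label{sec:mech}

This section provides a device that imposes an arbitrary linear relation on finitely many elongations, with constants independent of the relation. In Sections \ref{sec:mech}--\ref{sec:exact}, ``stiff'' and ``soft'' refer to the two tensors in \eqref{two}, and $\nu\eps\le1$. The letter $C$ without a subscript denotes constants that depend only on $\A_{\rm stiff}$ and $\A_{\rm soft}$.

\subsection{Laminates and sliders}

For a unit vector $n$, let $P_n\xi=(I-n\otimes n)\xi(I-n\otimes n)$. This is the orthogonal projection in $\Sy$ with kernel $\{d\odot n:d\in\R^3\}$. The laminate with normal $n$ and stiff volume fraction $\theta\in(0,1/2]$ has the effective tensor \cite{Allaire}
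\[
\A_{n,\theta}[\xi]=\min_{d\in\R^3}\Bigl\{\theta\nu^{-1}\A_{\rm stiff}[\xi+(1-\theta)\,d\odot n]+(1-\theta)\nu\eps^2\A_{\rm soft}[\xi-\theta\,d\odot n]\Bigr\},
\]
where $\A[\xi]=\A\xi:\xi$. It depends continuously on $n$, and
\begin{equation}\label{lam}
C^{-1}\bigl(\theta\nu^{-1}|P_n\xi|^2+\nu\eps^2|\xi|^2\bigr)\le\A_{n,\theta}[\xi]\le C\bigl(\theta\nu^{-1}|P_n\xi|^2+\nu\eps^2|\xi|^2\bigr).
\end{equation}
For the upper bound choose $(1-\theta)\,d\odot n=P_n\xi-\xi$. For the lower bound, apply $P_n$ in the first term, and separately use Jensen's inequality.

A \emph{slider} with direction $n$ is a row of three equal cubes whose axis is orthogonal to $n$. The outer cubes are stiff. The middle one, the \emph{pad}, is filled with $\A_{n,1/2}$. We put $P(y)=P_n$ in a pad and $P(y)=I$ in stiff material.

\begin{lemma}\label{lem:slider}
Consider a slider $(-1,1)^2\times(-3,3)$ with direction $n\perp\be_3$.

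(a) Let $a_+-a_-\in\R n$. The continuous field that equals $a_\pm$ on the outer cubes and is affine in $y_3$ on the pad satisfies $Pe(v)=0$.

(b) Let $v\in H^1$ satisfy $\|Pe(v)\|_{L^2}\le\delta$, and be within $\delta$ in $L^2$ of rigid motions $r_\pm$ on the outer cubes. Then $r_+-r_-$ is within $C\delta$ of a translation along $n$.
\end{lemma}

\begin{proof}
In (a) the strain in the pad is a multiple of $n\odot\be_3$. For (b), let $B$ be the ball of radius $1/4$ about $-2\be_3$, and let $d=4\be_3\pm\frac12\,n\times\be_3$. For $y\in B$, the segment from $y$ to $y+d$ stays in the slider and ends in the upper cube. Since $d\perp n$, the function
\[
d\cdot\bigl(v(y+d)-v(y)\bigr)=\int_0^1d\cdot e(v)(y+sd)\,d\ ds
\]
has $L^2(B)$ norm at most $C\delta$. Also $d\cdot r_+(y+d)=d\cdot r_+(y)$, so $\|d\cdot(r_+-r_-)\|_{L^2(B)}\le C\delta$. Write $r_+-r_-=a+\Omega y$ with $\Omega$ skew. The two vectors $d$ span $n^\perp$, so $(I-n\otimes n)a$ and $(I-n\otimes n)\Omega$ are bounded by $C\delta$. Any two rows of a skew $3\times3$ matrix determine it, whence $|\Omega|\le C\delta$.
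\end{proof}

\subsection{Linkages}

Let $B_1,\dots,B_m$ be disjoint closed stiff balls, called \emph{terminals}, and let $\bar v_k$ be the average of $v$ over $B_k$. A \emph{reading} is a functional $v\mapsto\sum_kf_k\cdot\bar v_k$ that vanishes on rigid motions. A \emph{region} for these terminals is a bounded connected open set $O$, disjoint from them, which for each $k$ contains the part outside $B_k$ of some small ball centred on $\partial B_k$.

\begin{lemma}\label{lem:link}
Fix terminals, a list of readings $\ell(v)\in\R^d$, a region $O$, a ball $D$ containing the terminals and $O$, and a tolerance $\eta>0$. There are a constant $C_*$ and a set $K\subset O$ of volume at most $\eta$, made of stiff material and pads, with the following property. For every subspace $\UU\subset\R^d$ one can choose the directions of the pads, continuously in $\UU$, so that:
\begin{itemize}
\item[(a)] $\dist(\ell(v),\UU)\le C_*\|Pe(v)\|_{L^2(K\cup B_1\cup\dots\cup B_m)}$ for all $v\in H^1(D)$.
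\item[(b)] If $v$ is Lipschitz on $D$, constant on each terminal, and $\ell(v)\in\UU$, then there is $\KK v\in H^1(\R^3)$, vanishing outside $O$, such that $Pe(v+\KK v)=0$ on $K$ and $\|\KK v\|_{H^1}\le\eta\|\nabla v\|_{L^\infty(D)}$.
\end{itemize}
\end{lemma}

We call $K$ a \emph{linkage imposing} $\ell\in\UU$. Neither $K$ nor $C_*$ depends on $\UU$.

\begin{proof}
Composing $\ell$ with the orthogonal projection onto $\UU^\perp$ gives $d$ equations $\sum_kf_k\cdot\bar v_k=0$. Their left-hand sides are readings whose coefficients are bounded and continuous in $\UU$. Below, $C_*$ denotes constants independent of $\UU$ and $v$.

\emph{Step 1: the scheme.} Consider abstract bodies which translate, and denote a body and its translation by the same letter. A slider between two bodies requires their difference to lie in $\R n$. Take two sliders in series, through an additional body, with directions forming an orthonormal basis of the plane orthogonal to a vector $\zeta$. They require that the difference be orthogonal to $\zeta$.

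Start with bodies $a_1,\dots,a_m$ and consider one equation. Let $(k_i,\zeta_i)$, $1\le i\le I$, enumerate $\{2,\dots,m\}\times\{\be_2,\be_2+\be_1,\be_2+\be_3\}$. Since $\sum f_k=0$, we can write $\sum_kf_k\cdot a_k=\sum_ic_i\,\zeta_i\cdot(a_{k_i}-a_1)$, with $c_i$ linear in $f$. Introduce bodies $b_i$, $p_i$ for $1\le i\le I$ and $w_i$ for $0<i<I$, and let $w_0$ and $w_I$ both be the body $a_1$. Use sliders to require
\begin{gather*}
b_i-a_1\in\R\be_2,\qquad\zeta_i\cdot(b_i-a_{k_i})=0,\\
\be_1\cdot(p_i-w_{i-1})=\be_2\cdot(p_i-b_i)=\be_3\cdot(p_i-a_1)=0,\\
w_i-a_1\in\R\be_1,\qquad(\be_1+c_i\be_2)\cdot(w_i-p_i)=0,
\end{gather*}
omitting the empty condition $w_I-a_1\in\R\be_1$. These conditions determine $b_i$, $p_i$, $w_i$ successively and give
\[
\be_1\cdot(w_i-w_{i-1})=c_i\,\zeta_i\cdot(a_{k_i}-a_1).
\]
Hence they are solvable exactly when $\sum f_k\cdot a_k=0$, and then all translations are within $C_*\max_k|a_k-a_1|$ of $a_1$. If they hold with errors at most $\delta$, the same computation gives $|\sum f_k\cdot a_k|\le C_*\delta$. Repeat this with new auxiliary bodies for each equation. The only directions that depend on $\UU$ are those of the vectors $\be_2-c_i\be_1$, which are always orthogonal to $\be_3$.

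\emph{Step 2: the construction, and proof of (b).} Place the sliders disjointly in a ball, each with its axis orthogonal to all the directions it may take. Join the stiff cubes that belong to one body by stiff tubes along polygonal arcs. In three dimensions this can be done with different bodies disjoint and with a connected complement. Shrink this core into a ball of radius $\rho$ whose double lies in $O$.

Let $v$ be as in (b), with $\|\nabla v\|_\infty=1$ and values $a_k$ on $B_k$. Step 1 and Lemma \ref{lem:slider}(a) give a field on the core with $Pe=0$. Extend it to a Lipschitz field $w$ on the double ball, with $|w-v|\le C_*$ and $|\nabla w|\le C_*/\rho$, where $C_*$ is independent of $\rho$. Joining $w$ to $v$ by a cut-off in the double ball gives a Lipschitz field $v_1$ with $\|v_1-v\|_{H^1}^2\le C_*\rho$. Fix $\rho$ so that this norm and the volume of the core are at most $\eta/2$.

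Next connect each $B_k$ to the body $a_k$ by a polygonal arc in $O$. The arcs are disjoint, and avoid the pads and the other bodies. An arc in $\R^3$ has zero capacity. So there are smooth functions $\psi_k$, equal to one near the $k$th arc, with arbitrarily thin supports and arbitrarily small $H^1$ norms. Put
\[
\KK v=v_1-v+\sum_k\psi_k\,(a_k-v_1).
\]
The $k$th term vanishes on $B_k$ and on the body $a_k$. The Lipschitz norms of $a_k-v_1$ are bounded independently of $v$ and $\UU$, so one choice of $\psi_k$ gives $\|\KK v\|_{H^1}\le\eta$. Finally, add to the core thin stiff tubes around the arcs, inside $\{\psi_k=1\}$. This defines $K$ and proves (b).

\emph{Step 3: proof of (a).} Count $B_k$ and its tube as part of the body $a_k$, and let $\delta$ be the norm of $Pe(v)$ in (a). By Korn's inequality, $v$ is within $C_*\delta$ of a rigid motion on each body. Subtract from $v$ the rigid motion of $a_1$, which changes neither side of (a). Every body is connected to $a_1$ by a chain of sliders. By Lemma \ref{lem:slider}(b), all the rigid motions are within $C_*\delta$ of translations, and these satisfy the conditions of Step 1 with errors at most $C_*\delta$. Hence $|\sum f_k\cdot\bar v_k|\le C_*\delta$ for each equation.
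\end{proof}

If the whole configuration is dilated by $h$ and the readings are divided by $h$, the conclusions become $|K|\le\eta h^3$ and
\begin{equation}\label{scaled}
h^{3/2}\dist(\ell(v),\UU)\le C_*\|Pe(v)\|_{L^2},\qquad
\|\nabla\KK v\|^2+h^{-2}\|\KK v\|^2\le\eta^2h^3\|\nabla v\|^2_{L^\infty(D)}.
\end{equation}

\section{Synthesis problem: attainability up to a constant factor}\label{sec:approx}

Fix finite-dimensional spaces $V\subset H^1_\#$ and $\Sigma\subset\LL$ that satisfy \eqref{orth}, the elements of $V$ having zero mean. Let $u_1,\dots,u_N$ be a basis of $V$, and write $u_\tau=\sum\tau_ju_j$. Let $\sigma_1,\dots,\sigma_M$ be an orthonormal basis of $\Sigma$, and identify the orthogonal projection $\Pi g$ of $g$ onto $\Sigma$ with its coordinate vector.

We extend a positive definite quadratic form $F$ on $V\times\Sigma$ by setting $F(u+c,g)=F(u,\Pi g)$ for $c\in\R^3$, and $F=+\infty$ outside $(V+\R^3)\times\LL$. Such forms are said to be of \emph{finite type}. They satisfy (Q1) and (Q3). We write
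\begin{equation}\label{S}
F(u_\tau,g)=|S(\tau,\Pi g)|^2,
\end{equation}
where $S$ is the positive square root of the matrix of $F$. The whole section is devoted to the following statement. Its point is that $C_0$ is independent of $V$, $\Sigma$, $\nu$ and $\II$.

\begin{proposition}\label{prop:approx}
There is $C_0\ge1$, depending only on $\A_{\rm stiff}$ and $\A_{\rm soft}$, with the following property. Let $\II\subset\QQ(\nu)$ be a compact set of positive definite forms on $V\times\Sigma$. For small $\eps$ there are tensor fields $\A^F_\eps$, $F\in\II$, made of finitely many pieces of the stiff material, the soft material and their laminates, such that:
\begin{itemize}
\item[(a)] $\A^F_\eps$ depends continuously on $F$ in $L^\infty(Y)$;
\item[(b)] if $\eps\to0$ and $F_\eps\to F$ in $\II$ along a sequence, and the cell energies of $\A_\eps^{F_\eps}$ $\Gamma$-converge to $Q'$, then $C_0^{-1}F\le Q'\le C_0F$.
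\end{itemize}
\end{proposition}

\subsection{Discretisation}

Let $1/h$ be an integer. The \emph{nodes} $p$ are the points of $h(\Z^3+(\frac12,\frac12,\frac12))$. Divide each cube of this mesh into the six congruent tetrahedra $T$ around its main diagonal. Fix a small absolute constant $r_0$. For $v\in H^1_\#$, let $v^h$ be the continuous piecewise affine field whose value at $p$ is the average of $v$ over $B(p,r_0h)$, and let $e_T(v)=e(v^h)|_T$. By Poincar\'e's inequality,
\begin{equation}\label{interp}
\|\nabla(v-v^h)\|+h^{-1}\|v-v^h\|\le C\|\nabla v\| .
\end{equation}
The left-hand side tends to zero with $h$ for smooth $v$, and hence for each $v\in H^1_\#$. For $g\in\LL$ we denote by $g_T$ its average over $T$. Since the elements of $\Sigma$ are divergence free,
\begin{equation}\label{equil}
\sum_T|T|\,\sigma_T:e_T(v)=0,\qquad\sigma\in\Sigma,\ v\in H^1_\# .
\end{equation}
Pointwise orthogonality is used only in the next lemma.

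\begin{lemma}\label{lem:gear}
There are positive definite symmetric maps $G_T:\Sy\to\Sy$, numbers $\lambda_p>0$, and, for each vertex $p$ of $T$, vectors $J_\sigma(T,p)\in\R^N$ linear in $\sigma\in\Sigma$, such that
\begin{equation}\label{flux}
\sum_{T\ni p}J_\sigma(T,p)=0,\qquad\sum_{p\in T}J_\sigma(T,p)\cdot\tau=\sigma_T:e_T(u_\tau),
\end{equation}
and, uniformly for $|\tau|\le1$ and $\|\sigma\|\le1$,
\begin{equation}\label{small}
h^3\sum_T\bigl(|G_Te_T(u_\tau)|^2+|G_T^{-1}\sigma_T|^2\bigr)+h^3\sum_p\lambda_p^2+h^3\sum_T\sum_{p\in T}\lambda_p^{-2}|J_\sigma(T,p)|^2\to0\quad\text{as }h\to0.
\end{equation}
\end{lemma}

\begin{proof}
On $T$ put $d_h(y)^2=\sum_j|e_T(u_j)-e(u_j)(y)|^2+\sum_i|(\sigma_i)_T-\sigma_i(y)|^2$, so that $\|d_h\|\to0$. Choose $y_T\in T$ at which all products $\sigma_i:e(u_j)$ vanish and $d_h^2$ does not exceed its average over $T$. Let $R_T$ be the orthogonal projection onto the span of the matrices $\sigma_i(y_T)$. Then
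\[
\sum_j|R_Te_T(u_j)|^2+\sum_i|(I-R_T)(\sigma_i)_T|^2\le d_h(y_T)^2 .
\]
Take $G_T=\mu^{-1}R_T+\mu(I-R_T)$ with $\mu^2=\|d_h\|+h$. The first sum in \eqref{small} is $O(\mu^{-2}\|d_h\|^2+\mu^2)$, which tends to zero.

Let $\varphi_p$ be the piecewise affine hat function of the node $p$, and define
\[
J_\sigma(T,p)\cdot\tau=\frac1{|T|}\int_T\sigma:e\bigl(\varphi_p(u_\tau^h-u_\tau)\bigr).
\]
The first identity in \eqref{flux} follows from $\Div\sigma=0$. The second follows from $\sum_p\varphi_p=1$ and $\sigma:e(u_\tau)=0$. By the convergence noted after \eqref{interp}, $h^3\sum_{T,p}|J_{\sigma_i}(T,p)|\to0$. Thus the last two sums in \eqref{small} tend to zero if we set $\lambda_p^2=h+\sum_i\sum_{T\ni p}|J_{\sigma_i}(T,p)|$.
\end{proof}

\subsection{Assembly of the composite}

A \emph{port} is a pair of terminals of equal radius $rh$, with centres $x_-$ and $x_+=x_-+8rh\be_1$. Its reading is $h^{-1}\be_1\cdot(\bar v_+-\bar v_-)$. A group of six ports gives a reading in $\Sy\cong\R^6$. Assign each tetrahedron to the lowest corner of its cube. Inside $B(p,h/8)$ we place:
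\begin{itemize}
\item the node terminal $B(p,r_0h)$, so that $e_T(v)$ is a list of readings;
\item for each $T$ assigned to $p$, two groups of six ports, with readings $a_T,\gamma_T\in\Sy$;
\item $N$ ports, with readings $t_p\in\R^N$;
\item at one node $p_0$ only, $N+M$ further ports, with readings $s\in\R^{N+M}$.
\end{itemize}
We regard $\gamma=(\gamma_T)$ as a piecewise constant field. Three kinds of linkages impose the following linear relations.
\begin{itemize}
\item[(I)] For each $T$: $\ a_T=G_Te_T$.
\item[(II)] For each $T$: the vectors $t_p/\lambda_p$, $p\in T$, have a common value $\tau$, and $G_T^{-1}a_T=e_T(u_\tau)+\sqrt\eps\,\gamma_T$.
\item[(III)] Once for the whole cell: $\ s=S\bigl(\sqrt\eps\,t_{p_0}/\lambda_{p_0},\,\Pi\gamma\bigr)$.
\end{itemize}
The regions of the linkages are pairwise disjoint thin neighbourhoods of polygonal trees. They can be chosen one after another, because removing a thickened graph does not disconnect a domain in $\R^3$. We arrange that the terminals with doubled radii are disjoint and lie in the balls $B(p,h/8)$. We also arrange that the convex hull of each port meets no region and no other doubled terminal.

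The order of the choices matters. The node terminals, the ports $a_T$ and the linkages (I), with tolerance $1$, are the $h$-dilation of a periodic pattern fixed once and for all. Their constants in \eqref{scaled} are therefore absolute. The remaining ports and the regions of (II) are the $h$-dilation of a pattern that depends on $N$ and $M$, with room for the ports $s$ reserved at every node. The linkages (II) have a tolerance $\eta\le1$, and their constants $C_\eta$ are independent of $h$, $\eps$ and $F$. The linkage (III) is built in $(0,1)^3$ after $h$ has been fixed. Its tolerance, at most $\eta$, is chosen below.

Finally, in the convex hull of each port $s$ we fill the space between the two terminals with the laminate $\A_{\be_2,\theta}$, where $\theta=\nu\eps/(rh^3)$. We call this a \emph{spring}. The rest of the cell is soft. This defines $\A^F_\eps$ for small $\eps$. Only the pads of (III) depend on $F$, and they do so continuously, which gives (a).

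Let $Q_\eps$ be the cell energy of $\A^F_\eps$. We write $o(1)$ for quantities that tend to zero when $\eps\to0$, then $h\to0$, then $\eta\to0$ (upper limits being taken), uniformly in $F\in\II$ and in the normalised data. Constants $C_h$ may depend on everything except $\eps$, $F$ and these data. We put $\|g\|_{\rm Lip}=\|g\|_\infty+\|\nabla g\|_\infty$. For $E\in\Sy$, the reading $a_T$ of the affine field $Ey$ is denoted by $\kappa(E)$, and $|\kappa(E)|\le C|E|$.

\subsection{Upper bound}

\begin{lemma}\label{lem:up}
Let $|\tau|+\|g\|_{\rm Lip}\le1$. There is $v\in H^1_\#$ with $\|v-u_\tau\|=o(1)$ and $Q_\eps(v,g)\le CF(u_\tau,g)+o(1)$.
\end{lemma}

\begin{proof}
Write $u=u_\tau$ and prescribe the port readings
\[
t_p=\lambda_p\tau,\qquad a_T=G_T\bigl(e_T(u)+\eps g_T\bigr)-\eps\kappa(g_T),\qquad\gamma_T=\sqrt\eps\,\bigl(g_T-G_T^{-1}\kappa(g_T)\bigr),
\]
with $s$ given by (III). Then (II) holds as well. By \eqref{small}, $\Pi\gamma/\sqrt\eps=\Pi g+o(1)$, and hence
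\begin{equation}\label{ports}
\eps^{-1}|s|^2=F(u,g)+o(1),\qquad h^3\Bigl(\sum_T(|a_T|^2+|\gamma_T|^2)+\sum_p|t_p|^2+|s|^2\Bigr)=o(1).
\end{equation}

For the terminal with centre $x$, let $\zeta_x$ be a standard cut-off that equals one on it and is supported in its double. Modify $u^h$ by a cut-off in each $B(p,h/4)$ so that it equals $u^h(p)$ on $B(p,h/8)$. Then add $h\ell\,\zeta_{x_+}\be_1$ for each port with prescribed reading $\ell$. The resulting field $U$ is constant on each terminal, has the prescribed readings, and satisfies $e_T(U)=e_T(u)$. Let $D_T$ be the ball used for the linkage (I) of $T$. By \eqref{interp}, \eqref{ports} and Korn's inequality,
\begin{equation}\label{U}
\sum_Th^3\|\nabla U\|^2_{L^\infty(D_T)}\le C\|e(u)\|^2+o(1),\qquad\|U-u\|=o(1).
\end{equation}
The corresponding sum for the linkages (II) is bounded independently of $h$ and $\eta$ in the limit $\eps\to0$. Also $\|\nabla U\|_\infty\le C_h$, with a constant that does not involve the linkage (III). We choose the tolerance of (III) so small that its correction satisfies $\|\KK^{\rm III}U\|_{H^1}\le\eta$.

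To cancel $g$ in the stiff material, put
\[
\varphi(y)=-\sum_x\zeta_x(y)\,g(x)(y-x),\qquad\psi_T(y)=g_Ty-\sum_x\zeta_x(y)\,g_T(y-x),
\]
the sums being over all terminals. Both fields have gradients bounded by $C$. The field $\psi_T$ equals $g_Tx$ on the terminal with centre $x$, so the readings of $U+\eps\psi_T$ satisfy (I). Using Lemma \ref{lem:link}(b), define
\[
v=U+\eps\varphi+\sum_T\KK^{\rm I}_T(U+\eps\psi_T)+\sum_T\KK^{\rm II}_TU+\KK^{\rm III}U .
\]
The corrections live in disjoint regions. By \eqref{scaled} and \eqref{U}, $\|v-u\|=o(1)$ and $\|e(v)\|^2\le C\|e(u)\|^2+o(1)$.

We now estimate $Q_\eps(v,g)$ by means of \eqref{lam}. The terms with the factor $\nu\eps^2$ contribute at most
\[
C\nu\|e(v)+\eps g\|^2\le C\nu\|e(u)\|^2+o(1)\le CF(u,g)+o(1),
\]
by (Q2). On the terminals, $\eps^{-1}e(v)+g=e(\varphi)+g$ is bounded by $Ch$. On the linkage (I) of $T$,
\[
P\bigl(\eps^{-1}e(v)+g\bigr)=P\bigl(e(\varphi-\psi_T)+g\bigr),
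\]
which is also bounded by $Ch$. On the linkages (II) and (III) the left-hand side equals $P(e(\varphi)+g)$. This is bounded by $C$, and the total volume of these linkages is at most $C\eta$. On a spring with reading $s_i$ one has $|e(v)|\le C|s_i|/r+C\eps$. The springs therefore contribute at most
\[
C\theta\nu^{-1}\eps^{-2}rh^3|s|^2+o(1)=C\eps^{-1}|s|^2+o(1).
\]
In view of \eqref{ports}, the proof is complete.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:low}
Let $v\in H^1_\#$ have zero mean, put $\mathcal E=Q_\eps(v,g)$, and suppose that $\mathcal E+\|g\|_{\rm Lip}^2\le1$. There is $u\in V$ with $\|v-u\|=o(1)$ and $F(u,g)^{1/2}\le C\mathcal E^{1/2}+o(1)$.
\end{lemma}

\begin{proof}
Now $e_T$, $a_T$, $\gamma_T$, $t_p$, $s$ denote the readings of $v$. Put $\tau=t_{p_0}/\lambda_{p_0}$ and $u=u_\tau$. On the union of the terminals and linkages let $w=P(\eps^{-1}e(v)+g)$. By \eqref{lam},
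\begin{equation}\label{w}
\|w\|^2\le C\nu\mathcal E,\qquad\|\nabla v\|\le C(\nu^{-1/2}+\eps).
\end{equation}
In particular, all readings are bounded by $C_h$. By Lemma \ref{lem:link}(a), the relations (I)--(III) hold with errors at most $C_h\eps$. Since the mesh is connected, it follows that $|t_p/\lambda_p-\tau|\le C_h\eps$ for all $p$, and $|e_T-e_T(u)|\le C_h\sqrt\eps$ for all $T$. Korn's inequality and \eqref{interp} now show that $\tau$ is bounded and $\|v-u\|=o(1)$.

Next we compare $\Pi\gamma/\sqrt\eps$ with $\Pi g$, with an absolute constant. Let $\sigma\in\Sigma$, $\|\sigma\|=1$. Define
\begin{align*}
X_T&=\sigma_T:(e_T+\eps g_T)-G_T^{-1}\sigma_T:\bigl(a_T+\eps\kappa(g_T)\bigr),\\
Z_T&=G_T^{-1}\sigma_T:a_T-\sum_{p\in T}\lambda_p^{-1}J_\sigma(T,p)\cdot t_p-\sqrt\eps\,\sigma_T:\gamma_T .
\end{align*}
The first is a linear functional that vanishes on the subspace (I), evaluated at the readings of $v+\eps g_Ty$. For this field, $Pe(v+\eps g_Ty)=\eps\bigl(w+P(g_T-g)\bigr)$. Each terminal belongs to a bounded number of linkages. So \eqref{scaled}, \eqref{small} and the Cauchy--Schwarz inequality give
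\[
\eps^{-1}\sum_T|T|\,|X_T|\le C\Bigl(\sum_T|T|\bigl(|\sigma_T|^2+|G_T^{-1}\sigma_T|^2\bigr)\Bigr)^{1/2}\bigl(\|w\|+h\bigr)\le C(\nu\mathcal E)^{1/2}+o(1).
\]
The functional $Z_T$ vanishes on the subspace (II), by the second identity in \eqref{flux}. All its coefficients are small, by \eqref{small}. Since $Pe(v)=\eps(w-Pg)$ and $C_\eta$ is independent of $h$,
\[
\eps^{-1}\sum_T|T|\,|Z_T|\le C_\eta\Bigl(\sum_T|T|\Bigl(|G_T^{-1}\sigma_T|^2+\sum_{p\in T}\frac{|J_\sigma(T,p)|^2}{\lambda_p^2}+\eps|\sigma_T|^2\Bigr)\Bigr)^{1/2}\bigl(\|w\|+\|g\|\bigr)=o(1).
\]
Consider $\sum_T|T|(X_T+Z_T)$. The terms with $a_T$ cancel. The terms with $e_T$ sum to zero by \eqref{equil}, and those with $t_p$ sum to zero by the first identity in \eqref{flux}. The terms with $\kappa$ contribute $\eps\,o(1)$, by \eqref{small}. What remains is $\sum_T|T|\,\sigma_T:(\eps g_T-\sqrt\eps\gamma_T)$. Dividing by $\eps$ and taking the supremum over $\sigma$, we obtain
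\begin{equation}\label{gam}
\bigl|\Pi g-\Pi\gamma/\sqrt\eps\bigr|\le C(\nu\mathcal E)^{1/2}+o(1).
\end{equation}

Let $H_i$ be the convex hull of the port $s_i$. Integrating $\partial_1v_1$ along the segments that join its terminals gives $rh^3s_i^2\le C\int_{H_i}|e(v)_{11}|^2$. On $H_i$ one has $\A^F_\eps[\xi]\ge C^{-1}\theta\nu^{-1}\xi_{11}^2$. By the choice of $\theta$, it follows that $\eps^{-1}|s|^2\le C\mathcal E+o(1)$. Since (III) holds with error $C_h\eps$, \eqref{S} yields
\[
F(u,\gamma/\sqrt\eps)^{1/2}\le\eps^{-1/2}|s|+C_h\sqrt\eps\le C\mathcal E^{1/2}+o(1).
\]
Finally, \eqref{lip} for $F$ and \eqref{gam} allow us to replace $\gamma/\sqrt\eps$ by $g$, and the powers of $\nu$ cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Choose $\eta=\eta(\eps)$ and $h=h(\eps)$ by a diagonal procedure, so that $\theta\le1/2$ and the errors in the two lemmas tend to zero with $\eps$. Let $Q'$ be as in (b), and let $g$ be Lipschitz. By homogeneity, Lemma \ref{lem:up} gives $Q'(u,g)\le C_0F(u,g)$ for $u\in V$. If $v$ has zero mean and $Q'(v,g)<\infty$, then Lemma \ref{lem:low}, applied to a recovery sequence, gives $v\in V$ and $F(v,g)\le C_0Q'(v,g)$. Both forms are invariant under adding constants to the displacement. By \eqref{lip}, the inequalities extend to all $g\in\LL$.
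\end{proof}

\section{Synthesis problem: exact attainability}\label{sec:exact}

We first remove the factor $C_0$ by a degree argument, and then pass from forms of finite type to general ones. Put $\mu=2C_0$.

\begin{proposition}\label{prop:exact}
Every $F_0\in\QQ(\mu^2\nu)$ of finite type is the $\Gamma$-limit, as $\eps\to0$, of the cell energies of composites \eqref{two} with inclusions as in Theorem \ref{thm:syn}.
\end{proposition}

\begin{proof}
The forms $F$ on $V\times\Sigma$ with $\mu^{-2}F_0\le F\le\mu^2F_0$ constitute a compact convex set $\II\subset\QQ(\nu)$, with $F_0$ in its interior. Let $Q^F_\eps$ be the cell energies given by Proposition \ref{prop:approx}, and let $\pi$ be the orthogonal projection of $L^2$ onto $V$. Define a quadratic form on $V\times\Sigma$ by
\[
\Phi_\eps(F)(u,g)=\min\bigl\{Q^F_\eps(v,g):\pi v=u\bigr\}.
\]
By Proposition \ref{prop:approx}(a), the map $\Phi_\eps$ is continuous on $\II$.

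We claim that, in the situation of Proposition \ref{prop:approx}(b),
\begin{equation}\label{Phi}
\Phi_\eps(F_\eps)\to Q'|_{V\times\Sigma}.
\end{equation}
Take a recovery sequence $v_\eps$ for $(u,g)$. Add to it a linear combination of recovery sequences for the pairs $(u_j,0)$, so as to achieve $\pi v_\eps=u$. The coefficients tend to zero, so the limit of the energies is unchanged. This gives the upper bound in \eqref{Phi}. Conversely, the minimisers with zero mean are precompact in $L^2$. A limit point $v$ has $Q'(v,g)<\infty$, so $v\in V$, and $\pi v=u$ forces $v=u$. This gives the lower bound.

By \eqref{Phi}, Proposition \ref{prop:approx}(b) and compactness, for all small $\eps$ we have
\[
\mu^{-1}F\le\Phi_\eps(F)\le\mu F,\qquad F\in\II .
\]
The same bounds hold for $(1-x)F+x\Phi_\eps(F)$, $0\le x\le1$. If $F\in\partial\II$, then $F=\mu^2F_0$ or $F=\mu^{-2}F_0$ at some non-zero vector. At this vector the above convex combination differs from $F_0$. Hence the Brouwer degree of $\Phi_\eps$ at $F_0$ equals that of the identity, and there is $F_\eps\in\II$ with $\Phi_\eps(F_\eps)=F_0$.

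Let $Q'$ be any subsequential $\Gamma$-limit of $Q^{F_\eps}_\eps$. It is comparable to an element of $\II$. So it has the same domain as $F_0$, and depends on $g$ only through $\Pi g$. By \eqref{Phi} it equals $F_0$. Thus the whole family converges to $F_0$. By Lemma \ref{lem:repl} of the Appendix, we can replace $\A^{F_\eps}_\eps$ by a composite \eqref{two} whose cell energy is within $\eps$ of $Q_\eps^{F_\eps}$ in the metric of Lemma \ref{lem:metric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:syn}]
Take $\Lambda=2\mu^2$. For fixed $\nu$, the set of limits of composites \eqref{two} is closed under $\Gamma$-convergence, by Lemma \ref{lem:metric} and a diagonal argument. By Proposition \ref{prop:exact} it contains all forms of finite type in $\QQ(\nu_0/2)$.

Let $V^{N}$ be the span of the first $N$ real eigenfunctions of $\mathcal A_0^Q$ with zero mean (or of all of them, if there are fewer). Let $Q^N$ equal $Q$ on $(V^N+\R^3)\times\LL$ and $+\infty$ elsewhere. Let $\Pi_M$ be the projections onto an increasing sequence of finite-dimensional subspaces with dense union in $\Sigma_Q$. The forms
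\[
Q^N(u,\Pi_Mg)+(M\nu_0)^{-1}\|\Pi_Mg\|^2
\]
are of finite type by \eqref{orth}, and belong to $\QQ(\nu_0/2)$. By \eqref{lip} they $\Gamma$-converge to $Q^N$ as $M\to\infty$. The union of the spaces $V^N+\R^3$ is a core for the closed form $Q(\cdot,0)$, so the decreasing sequence $Q^N$ $\Gamma$-converges to $Q$.
\end{proof}

\section{Generalised continua: volume and area laws}\label{sec:cont}

\subsection{Energy flux through a plane}

By \eqref{orth}, the vector field $\sigma u$ is divergence free. Its average can therefore be computed on any thin slab, and this is the origin of the area law.

\begin{lemma}\label{lem:area}
Let $Q\in\QQ(\nu)$. Let $V_0$ be the closure, in the norm $\|\nabla\cdot\|$, of the elements of $V_Q$ with zero mean. Define $\mathcal F_j:V_0\to\Sigma_Q$ by taking $\mathcal F_jq$ to be the projection of $q\odot\be_j$. Then $s_m(\mathcal F_j)\le Cm^{-1/2}$ for all $m\ge1$, with an absolute constant $C$.
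\end{lemma}

\begin{proof}
The operator $\mathcal F_j$ is compact and has norm at most one. It suffices to consider $m=6L^2$ with $L$ an integer and $s_m>0$. Let $q_1,\dots,q_m\in V_0$ and $\sigma_1,\dots,\sigma_m\in\Sigma_Q$ be orthonormal singular vectors. Then the matrix $M_{nl}=\int_Y\sigma_n\be_j\cdot q_l$ is diagonal, with entries $s_1,\dots,s_m$.

Property \eqref{orth} extends to $V_0$. For smooth periodic $\psi$ it gives
\[
\int_Y\sigma_nq_l\cdot\nabla\psi=\int_Y\sigma_n:e(\psi q_l)-\int_Y\psi\,\sigma_n:e(q_l)=0 .
\]
Taking $\psi=\psi(y_j)$, we see that $M_{nl}=L\int_\Omega\sigma_n\be_j\cdot q_l$ for each of the $L$ slabs $\Omega=\{i/L<y_j<(i+1)/L\}$. Choose a slab with
\[
\sum_{n\le m}\int_\Omega\bigl(|\sigma_n|^2+|\nabla q_n|^2\bigr)\le2m/L .
\]
Divide it into $L^2$ cubes, and let $\bar q_l$ be the function equal on each cube to the average of $q_l$. Then $M=M'+M''$, where $M'$ is formed with $\bar q_l$ and $M''$ with $q_l-\bar q_l$. The rank of $M'$ is at most $3L^2$. The trace norm of $M''$ is at most a product of two Hilbert--Schmidt norms, so Poincar\'e's inequality on the cubes gives
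\[
\|M''\|_1\le L\Bigl(\sum_n\int_\Omega|\sigma_n|^2\Bigr)^{1/2}\frac1{\pi L}\Bigl(\sum_l\int_\Omega|\nabla q_l|^2\Bigr)^{1/2}\le\frac m{\pi L}.
\]
Hence $(m-3L^2)s_m\le m/(\pi L)$, that is, $s_m\le2/(\pi L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

In this subsection, constants may depend on $\nu$ and $W$.

\emph{Necessity.} Let $W$ be given by \eqref{WQ}. Property (Q2) gives (W1), and also
\[
b(q)\ge\tfrac12\nu\|\nabla q\|^2,\qquad t(q)\le\nu^{-1}\sum_j\|\mathcal F_jq\|^2,\qquad\text{whenever }b(q)<\infty .
\]
The first inequality gives (W2), by counting the non-zero eigenvalues of the Laplacian on the torus. Suppose that $b\le\lambda t$ on a subspace of dimension at least $3m-2$. By Lemma \ref{lem:area}, this subspace contains $q\neq0$ with $\|\mathcal F_jq\|\le Cm^{-1/2}\|\nabla q\|$ for $j=1,2,3$. Then $m\le C\lambda$, which is (W3).

\emph{Sufficiency.} Assume (W1)--(W3). By Theorem \ref{thm:syn}, it is enough to find $Q$ in some class $\QQ(\nu_0)$ that produces $W$ through \eqref{WQ}.

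By (W1) there are $c>0$ and a self-adjoint operator $S_1\ge0$ on $\HH$ with $\|S_1q\|^2=c\,t(q)$ and $3S_1^2\le I$. Put $S_2=(I-3S_1^2)^{1/2}$, and let $\HH_i$ be the closure of the range of $S_i$. By (W2), $b(q)\ge C^{-1}\|q\|^2$. Let $\mathcal D$ be the completion of $\{b<\infty\}$ in the norm $b^{1/2}$, and let $\mathcal J:\mathcal D\to\HH$ extend the inclusion. The range of $\mathcal J$ is dense. By the max--min principle, (W3) and (W2) give
\[
s_n(S_1\mathcal J)\le Cn^{-1/2},\qquad s_n(S_2\mathcal J)\le s_n(\mathcal J)\le Cn^{-1/3}.
\]

Choose the following pairwise disjoint subsets of the torus: three closed prisms $\Omega_j$ along $\be_j$, with the same small square as cross-section; six closed tubes along the directions $d\in\{\be_i,\ \be_i+\be_l\ (i<l)\}$; and a small cube $\Omega_0$. On the square and on the cube, take those normalised Dirichlet eigenfunctions of the Laplacian that are odd in the first coordinate about the centre. They have zero mean, and their eigenvalues are $O(n)$ and $O(n^{2/3})$, respectively. Let $I_1$ and $I_2$ be the isometries on $\HH_1$ and $\HH_2$ that send the $n$th left singular vector of $S_1\mathcal J$, respectively $S_2\mathcal J$, to the $n$th of these functions on the square, respectively the cube. If $b(q)<\infty$, then $I_iS_iq\in H^1_0$ and $\|\nabla I_iS_iq\|^2\le Cb(q)$.

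Define $\iota q=(I_1S_1q)\be_j$ in $\Omega_j$, independently of $y_j$, $\iota q=(I_2S_2q)\be_1$ in $\Omega_0$, and $\iota q=0$ elsewhere. Then $\iota:\HH\to L^2$ is an isometry into the fields of zero mean, and $\|\nabla\iota q\|^2\le Cb(q)$.

For $g\in\LL$, let $L_0g\in\Sy$ be the matrix such that $d\cdot(L_0g)d$ is the average of $d\cdot gd$ over the tube with direction $d$, for each of the six $d$. Let $L_jg\in\HH_1$ be the result of averaging $g_{jj}|_{\Omega_j}$ in $y_j$ and applying $I_1^*$. These four bounded operators vanish on $e(H^1_\#)$. They vanish on $\psi\,e(\iota q)$ as well, because $e(\iota q)_{jj}=0$ in $\Omega_j$. Moreover,
\begin{equation}\label{L}
L_0g=E,\qquad L_jg=S_1\xi_j,\qquad\text{if }\ g=E+\sum_l\iota\xi_l\odot\be_l .
\end{equation}

Since $W(0,0,\xi)^{1/2}\le\sum_jt(\xi_j)^{1/2}\le C\sum_j\|S_1\xi_j\|$, we can write $W(E,q,\xi)=\widetilde W\bigl(E,q,(S_1\xi_j)_j\bigr)$. Here $\widetilde W$ is a quadratic form on $\Sy\times\HH\times\HH_1^3$ whose square root is uniformly Lipschitz in the first and last arguments. It is lower semicontinuous and bounded below by $b(q)$. Put
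\[
Q(\bar u+\iota q,g)=\widetilde W\bigl(L_0g,q,(L_jg)_{j=1}^3\bigr),\qquad\bar u\in\R^3,\ q\in\HH,
\]
and $Q=+\infty$ elsewhere. The properties just listed give (Q1)--(Q3), and \eqref{L} gives \eqref{WQ}. \qed

\subsection{Dispersion relation}

The area law can be read off the dispersion surfaces. Let $\omega_n(k)^2$ be the eigenvalues of $\mathcal A^Q_k$. By Theorem \ref{thm:comp}(b), they are the locally uniform limits of the eigenvalues of $\mathcal A_{\eps,k}$.

\begin{theorem}
Let $Q\in\QQ(\nu)$ and $k\in\R^3$. For any $m$ branches that are simple at $k$ and satisfy $0<\omega_n(k)\le\omega$, the group velocities obey
\[
\sum_n|\nabla\omega_n(k)|\le C_\nu(1+\omega)\sqrt m .
\]
In particular, at most $C_\nu^2(1+\omega)^2/c^2$ such branches have group speed at least $c$.
\end{theorem}

\begin{proof}
Let $u_n$ be the normalised eigenfunctions, and let $(\cdot,\cdot)_Q$ be the semi-inner product defined by $Q$. The vectors $w_n=\omega_n^{-1}(u_n,\ii u_n\odot k)$ are orthonormal for it. The form of $\mathcal A_k^Q$ is a polynomial in $k$ on a fixed domain, so first-order perturbation theory \cite{Kato} gives $\partial_j\omega_n=\Re(Tu_n,w_n)_Q$, where $Tu=(0,\ii u\odot\be_j)$. On the span of the $u_n$, (Q2) gives $\|\nabla u\|\le(2/\nu)^{1/2}\omega\|u\|$. The mean of $u$ contributes to $T$ an operator of rank at most three, and $\|T\|\le\nu^{-1/2}$. By Lemma \ref{lem:area}, the restriction of $T$ to this span has singular values $s_l\le C_\nu(1+\omega)l^{-1/2}$. Finally, $\sum_n|(Tu_n,w_n)_Q|\le\sum_{l\le m}s_l$.
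\end{proof}

\begin{remark}
For the fixed inclusion of \cite{CKVZ}, the two-scale energy splits as $Q(u,g)=Q(u,0)+Q(0,g)$. For any such form the $\omega_n$ are non-decreasing along rays from the origin, by the min--max principle. This agrees with the positivity of group velocities proved there. Critical contrast itself does not force the splitting. Take $q=(q_1,q_2)\in\R^3\times\Sy$, put $w=\bar u+q_1$, and let
\[
W=|e(w)|^2+2|e(w)-q_2|^2+\tfrac32|q_1|^2 .
\]
This continuum is attainable by Corollary \ref{cor:fin}(a). Eliminating $\bar u-q_1$ and $q_2$ at the squared frequency $z$ gives
\[
-\frac{2-3z}{2-z}\,\Div e(w)=\frac{z(3-2z)}{3-4z}\,w .
\]
For $3/4<z<3/2$ both coefficients are negative, as in Veselago's medium \cite{Veselago}, and $|k|$ decreases as $z$ increases.
\end{remark}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

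\begin{lemma}\label{lem:metric}
Fix $\nu>0$, and consider the set formed by $\QQ(\nu)$ and by the cell energies of all tensors satisfying the bounds of Assumption \ref{ass}. On this set, $\Gamma$-convergence is equivalent to pointwise convergence of
\[
R_Q(f,g)=\min_u\bigl\{Q(u,g)+\|u-f\|^2\bigr\},\qquad(f,g)\in L^2\times\LL,
\]
and is induced by a metric.
\end{lemma}

\begin{proof}
By \eqref{lip}, \eqref{coer} and (Q2), $\Gamma$-convergence implies convergence of these minima. The function $R_Q(\cdot,g)$ determines the convex lower semicontinuous function $Q(\cdot,g)$, by the Legendre transform. Together with sequential compactness of $\Gamma$-convergence, this gives the converse. The $R_Q$ are quadratic forms bounded by $\|f\|^2+\nu^{-1}\|g\|^2$. Hence $\sum_i2^{-i}|R_Q(f_i,g_i)-R_{Q'}(f_i,g_i)|$ is a suitable metric, where $(f_i,g_i)$ is a dense sequence in the unit ball.
\end{proof}

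\begin{lemma}\label{lem:repl}
Fix $\eps$. The cell energy of any of the tensors $\A^F_\eps$ is a limit, in this metric, of cell energies of composites \eqref{two} with inclusions as in Theorem \ref{thm:syn}.
\end{lemma}

\begin{proof}
With $\eps$ fixed, all tensors involved are uniformly elliptic. Replace each laminate by alternating layers of the two materials, of period tending to zero. By classical homogenisation \cite{Allaire} the tensors $H$-converge to $\A_\eps^F$. Since $H$-convergence is local, $R_Q(f,g)$ converges for piecewise constant $g$, and hence for all $g$ by \eqref{lip}. The minima $R_Q(f,g)$ are also continuous under convergence in measure of the soft set. By Vitali's covering theorem, any measurable set can be approximated in measure by a finite union of disjoint closed balls in $(0,1)^3$. Join these balls by thin tubes along a tree and round the edges. The resulting inclusion is smooth and connected, and so is its complement.
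\end{proof}

\end{document}
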